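\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}

\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\e}{\varepsilon}
\newcommand{\chic}{\chi_{\mathrm c}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\imb}{\operatorname{imb}}
\newcommand{\bad}{\operatorname{bad}}
\newcommand{\T}{\mathbb R/\mathbb Z}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\lo}{\mathrm{loc}}
\newcommand{\Dc}{{\Delta^{c}}}

\begin{document}
\title{Odd cycles and the circular chromatic number\\ of a sparse random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frieze and Pegden showed that for each $\ell$ there is an $\e>0$ such that w.h.p.\ $G_{n,(1+\e)/n}$ maps to $C_{2\ell+1}$ unless it contains a shorter odd cycle. We show that this property has a sharp threshold, located at $\e=(\lambda+o(1))/\ell$ for an absolute constant $\lambda\in[1,7]$. We also extend their theorem to every constant average degree. If $g$ is the odd-girth of $G_{n,c/n}$, then w.h.p.\ its circular chromatic number is $\max\{\rho(c),2+\frac2{g-1}\}+o(1)$, where $\rho$ is a continuous function with $\rho(1+\e)=2+(1+o(1))\e/\lambda$. The three conjectures of Frieze and Pegden follow. In particular, the circular chromatic numbers of sparse random graphs are dense.
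\end{abstract}

\section{Introduction}
When $c$ passes $1$, the random graph $G_{n,c/n}$ loses its last chance of being bipartite. Homomorphisms to odd cycles measure how quickly it moves away from being so: a homomorphism to $C_3$ is a 3-coloring, and a homomorphism to $C_{2\ell+1}$ is harder to find as $\ell$ grows. An odd cycle of length less than $2\ell+1$ is an obvious obstruction. The numbers of short cycles are asymptotically Poisson, so the odd-girth $g$ of $G_{n,c/n}$ satisfies
\begin{equation}\label{e.girth}
\lim_{n\to\infty}\Pr(g\ge 2\ell+1)=\exp\Big\{-\sum_{i=1}^{\ell-1}\frac{c^{2i+1}}{2(2i+1)}\Big\}>0 .
\end{equation}

Frieze and Pegden \cite{FP} proved that with high probability (w.h.p.) there is no other obstruction when $c=1+\e$ and $\e$ is small enough in terms of $\ell$. They made three conjectures. The first, that for each $c>1$ w.h.p.\ there is no homomorphism to a sufficiently long odd cycle, was proved by Gishboliner, Krivelevich and Kronenberg \cite{GKK}, whose bound shows that the admissible $\e$ is $O(\ell^{-1/3})$. The second conjecture is that for each $\ell$ the two kinds of behavior are separated by a single constant $c_\ell$. Achlioptas and Friedgut \cite{AF} obtained sharp thresholds, possibly varying with $n$, for colorability. Hatami and Molloy \cite{HM} did so for connected targets that contain a triangle, which excludes $C_5,C_7,\dots$. The third conjecture is that the circular chromatic numbers of sparse random graphs are dense in $[2,\infty)$.

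Our main result gives the best possible $\e$ in the theorem of Frieze and Pegden.

\begin{theorem}\label{t.main}
There are constants $c_1>c_2>\dots>1$ and $\lambda\in[1,7]$ with the following properties.
\begin{enumerate}[(a)]
\item If $c<c_\ell$, then w.h.p.\ $G_{n,c/n}$ has a homomorphism to $C_{2\ell+1}$ or has odd-girth less than $2\ell+1$.
\item If $c>c_\ell$, then w.h.p.\ $G_{n,c/n}$ has no homomorphism to $C_{2\ell+1}$.
\item $c_\ell=1+(\lambda+o(1))/\ell$ as $\ell\to\infty$.
\end{enumerate}
\end{theorem}

Thus the probability of a homomorphism tends to the right side of \eqref{e.girth} for $c<c_\ell$, and to $0$ for $c>c_\ell$.

Theorem \ref{t.main} is part of a description of the circular chromatic number for all $c$. Let $\|x\|$ be the distance from $x$ to $0$ in $\T$. For real $r\ge2$, an \emph{$r$-coloring} of $G$ is a map $\phi:V(G)\to\T$ with $\|\phi(u)-\phi(v)\|\ge 1/r$ for every edge $uv$. The \emph{circular chromatic number} $\chic(G)$ is the least $r\geq 2$ for which one exists. For rational $r$, having an $r$-coloring is the same as having a homomorphism to a certain finite graph $H_r$, and $H_{2+1/\ell}=C_{2\ell+1}$. If $G$ has an edge then $\lceil\chic(G)\rceil=\chi(G)$. See Zhu \cite{Zhu}.

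\begin{theorem}\label{t.limit}
There is a continuous, nondecreasing, unbounded function $\rho:[1,\infty)\to[2,\infty)$ with $\rho(1)=2$ such that, for every $c\ge1$,
\[
\chic(G_{n,c/n})-\max\Big\{\rho(c),\;2+\frac{2}{g-1}\Big\}\longrightarrow0\quad\text{in probability}.
\]
Moreover, $\rho(1+\e)=2+(1+o(1))\e/\lambda$ as $\e\to0$.
\end{theorem}

Given $2\le a<b$, there is therefore an interval of values of $c$ with $a<\rho(c)<b$. For each of them, \eqref{e.girth} shows that $\Pr(a<\chic(G_{n,c/n})<b)$ stays bounded away from $0$. This proves the third conjecture, of which the case $a=2$ was proved in \cite{FP}.

The error term in Theorem \ref{t.limit} is too coarse to decide colorability when $\rho(c)=r$. The next theorem deals with this, for all real $r>2$.

\begin{theorem}\label{t.sharp}
Let $r>2$ and $c(r)=\max\{c:\rho(c)\le r\}$. If $c<c(r)$, then w.h.p.\ $G_{n,c/n}$ has an $r$-coloring or an odd cycle of length less than $r/(r-2)$. If $c>c(r)$, then w.h.p.\ it has no $r$-coloring.
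\end{theorem}

Both the continuity of $\rho$ and the existence of $\lambda$ rest on the following stability property. Write
\[
s(G)=\frac12-\frac1{\chic(G)},
\]
so that for odd $q$, a graph $G$ maps to $C_q$ exactly when $s(G)\le 1/(2q)$.

\begin{theorem}\label{t.repair}
Fix $c\ge1$ and an integer $L\ge2$. W.h.p.\ $G=G_{n,c/n}$ satisfies
\[
s(G)\le\max\Big\{s(G-F)+\frac1{2L},\;\frac1{2g}\Big\}
\]
for every set $F$ of at most $n/(10^4L^3c^{6L})$ edges.
\end{theorem}

We do not find $\lambda$ or $\rho$ explicitly, and we leave the following open.

\begin{question}
What is the value of $\lambda$? Is $\rho^{-1}(r)$ an interval of positive length for every rational $r>2$?
\end{question}

\section{Structure of the paper}
Given $r$ and any map $\phi:V(G)\to\T$, call an edge $uv$ \emph{bad} if $\|\phi(u)-\phi(v)\|<1/r$. Let $\df_r(G)$ be the least possible number of bad edges. Adding an edge changes $\df_r$ by at most $1$, so by Azuma's inequality $\df_r(G_{n,c/n})$ is w.h.p.\ within $o(n)$ of its mean. We often use the following fact: colors $x,y$ at the ends of a path of length $L$ extend to an $r$-coloring of the path if and only if
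\begin{equation}\label{e.path}
\|x-y-L/2\|\le L\Big(\frac12-\frac1r\Big).
\end{equation}
Logarithms are natural.

We prove Theorem \ref{t.repair} in Section \ref{s.repair}. In Section \ref{s.find} we show that $o(n)$ bad edges can be removed by lowering $c$ slightly. In Section \ref{s.size} we show that $\E\df_r(G_{n,c/n})/n$ converges. These three sections are independent of each other. We combine them in Section \ref{s.locate} to construct $\rho$ and the thresholds. We prove that $\lambda$ exists in Section \ref{s.long}, and that it lies in $[1,7]$ in Section \ref{s.bound}.

\section{Repairing colorings}\label{s.repair}
We enclose $F$ in a small set with a simple boundary, as {\L}uczak \cite{Lu} did for the chromatic number. We color this set by removing long paths of vertices of degree two, as in \cite{GGH}. We then rotate the old coloring gradually to meet the new one, which generalizes the recoloring step of \cite{FP}.

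\begin{lemma}\label{l.sparse}
Fix $c\ge1$ and an integer $h\ge1$, and let $k_0=n/(15(h+1)^2c^{h+1})$. W.h.p.\ every subgraph of $G_{n,c/n}$ with $1\le k\le k_0$ vertices has fewer than $(1+1/h)k$ edges.
\end{lemma}
\begin{proof}
A minimal counterexample is connected, has minimum degree at least $2$, and has $k+x$ edges with $x\ge k/h$. We list its vertices as follows, beginning with any one of them. Take the earliest listed vertex with an unused edge, and walk along unused edges, listing new vertices, until a listed vertex is reached. Repeat this until all edges are used.

Each walk has one more edge than it has new vertices, so there are $x+1$ walks. Their starting points occur in nondecreasing order. Hence there are at most $n^k$ choices for the list, $\binom{k+x}x$ for the starting points, $\binom{k+x}x$ for the lengths, and $k^{x+1}$ for the final points. The expected number of such subgraphs is at most
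\[
n^k\binom{k+x}{x}^2k^{x+1}\Big(\frac cn\Big)^{k+x}
\le k\Big(\frac{e^2(h+1)^2c^{h+1}k}{n}\Big)^x\le k\Big(\frac k{2k_0}\Big)^x .
\]
The sum over $k\le k_0$ and $x\ge k/h$ tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.repair}]
Assume the conclusion of Lemma \ref{l.sparse} with $h=5L$, and let $F\neq\emptyset$. Note that $10L|F|\le k_0$. Start with the set $S$ of endpoints of edges of $F$. While there is a set $U$ of at most $2L$ vertices outside $S$ with $e(S\cup U)-e(S)>|U|$, add $U$ to $S$. After $4|F|$ steps we would have $|S|\le10L|F|$ and $e(S)-|S|\ge2|F|\ge|S|/(5L)$, which is impossible. So the process stops, with $|S|\le k_0$.

Give each vertex at distance $1,\dots,L$ from $S$ a parent one step closer to $S$. Consider an edge which is not inside $S$ and has both ends within distance $L$ of $S$. It must join a vertex to its parent, since otherwise its ends and their ancestors would supply another set $U$.

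We claim that $s(J)\le\max\{1/(2L),1/(2g)\}$ for every subgraph $J$ of $G[S]$. By induction, we may suppose that $J$ is connected, has minimum degree at least $2$, and is not a cycle. Let $x=|E(J)|-|V(J)|\ge1$. The vertices of degree at least $3$ divide $J$ into at most $3x$ paths, possibly closed, and $|E(J)|>5Lx$. So one of these paths has more than $L$ edges. Delete its interior, color what remains, and extend the coloring by \eqref{e.path}. This proves the claim.

Let $\psi$ and $\phi$ be optimal circular colorings of $G[S]$ and $G-F$. For $u\in S$ choose $\theta_u\in[-\frac12,\frac12]$ with $\phi(u)+\theta_u=\psi(u)$. If $v$ is at distance $i\le L$ from $S$ and its ancestor in $S$ is $u$, give $v$ the color $\phi(v)+(1-i/L)\theta_u$. All other vertices keep their colors. The new map agrees with $\psi$ on $S$. An edge not inside $S$ is not in $F$, and the difference of the colors of its ends has changed by at most $1/(2L)$.
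\end{proof}

\section{Finding homomorphisms}\label{s.find}
Fix a real $r>2$. Call an odd cycle \emph{short} if its length is less than $r/(r-2)$; these are the cycles with no $r$-coloring.

\begin{proposition}\label{p.exact}
If $\E\df_r(G_{n,c/n})=o(n)$ and $0<c'<c$, then w.h.p.\ $G_{n,c'/n}$ has an $r$-coloring or a short odd cycle.
\end{proposition}

The idea is to trade a local constraint for fresh random constraints, as in proofs of sharp thresholds \cite{AF,HM}. A deletion estimate plays a similar role for random 3-SAT in \cite{OA}. Kang and McDiarmid \cite{KM} discuss the corresponding statement for ordinary colorings.

Let $p=c'/n$, fix $0<\beta<1$ with $(1+\beta)c'<c$, and let $n'=\lfloor(1+\beta)n\rfloor$. Let $G_k$ be the subgraph of $G_{n',p}$ induced by $[k]$, and put $m_k=\df_r(G_k)$. Then $m_k$ is nondecreasing and $\E m_{n'}=o(n)$. Let $\mathcal O$ be the event that $G_{n'}$ has no short odd cycle. Constants in this section may depend on $r$ and $c'$.

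\begin{lemma}\label{l.stall}
For $n\le k<k+t\le n'$ we have $\E\big[m_k\mathbf 1_{\{m_{k+t}=m_k\}\cap\mathcal O}\big]=O(n/t^2)$.
\end{lemma}
\begin{proof}
Call an edge of $G_k$ \emph{persistent} if it is bad under some map that has only $m_k$ bad edges in $G_{k+t}$. All the bad edges of such a map lie in $G_k$. If $m_{k+t}=m_k$ then at least $m_k$ edges are persistent. So we condition on $uv$ being an edge of $G_k$, and it suffices to show that
\begin{equation}\label{e.persist}
\Pr(uv\text{ is persistent and }\mathcal O\text{ holds})=O(t^{-2}).
\end{equation}

\emph{Exploration.} Fix $R\ge2$ with $(R-1)(\frac12-\frac1r)\ge\frac12$, and a large integer $d$. We explore $G_k-uv$, with $u$ and $v$ initially discovered. To \emph{process} a vertex is to reveal its remaining edges. Its undiscovered neighbors become its children, and its other new edges are \emph{surplus}. To \emph{expand} a vertex $z$, process $z$ and its descendants fewer than $R$ levels below it. If $z$ has more than $d$ descendants exactly $R$ levels below it, expand each of these. Otherwise call $z$ \emph{terminal}, and call these descendants its \emph{leaves}.

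We expand $u$ and $v$. If this reveals a surplus edge, we run a second stage in which all the current leaves are expanded. In that case ``terminal'' and ``leaf'' refer to the second stage only.

Let $Y$ be the size of generation $R$ in a branching process with offspring law $\mathrm{Bin}(n',p)$. All moments of $Y$ are bounded, and we choose $d$ so that $\E[Y\mathbf 1_{Y>d}]\le\frac12$. The expansions are then dominated by a subcritical branching process. So the number $Z$ of discovered vertices has bounded moments of all orders, and this would remain true if the second stage were always run. Given the discovered forest, the at most $Z^2$ possible surplus edges appear independently with probability $p$. Therefore
\begin{equation}\label{e.surplus}
\E[Z\mathbf 1_{\text{there is a surplus edge}}]=O(n^{-1}),\qquad
\Pr(\text{two surplus edges, or }Z>\sqrt n/2)=O(n^{-2}).
\end{equation}
We may ignore the last event.

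Condition on the exploration. Let $W$ be the set of unprocessed vertices of $G_k$, which includes the leaves. The edges inside $W$, and those from $k+1,\dots,k+t$ to $W$, are unexposed. By symmetry we may regard the leaves as distinct uniformly random vertices of $W$, independent of these edges. At the cost of a factor $2$ in probability, we may regard them as independent uniform vertices of $W$.

Each of $k+1,\dots,k+t$ independently has at least $d$ neighbors in $W$, with probability bounded below. So, except with probability $e^{-\Omega(t)}$, we obtain $\Omega(t)$ independent \emph{stars}. A star is a uniformly random element of $W^d$ whose entries are all adjacent to one of these new vertices. (Repeated entries are obtained by discarding neighbors.) Condition on the number of stars and on $G_k[W]$. For $\phi:W\to\T$, let $a(\phi)$ be the number of bad edges in $G_k[W]$.

\emph{No surplus edge.} We have discovered two trees, rooted at $u$ and $v$. Let $x_0$ and $y_0$ be their tuples of leaves. Say that $\phi$ \emph{frees} $x_0$ if, for each terminal vertex of the first tree, some color is at distance at least $1/r$ from the colors of all its leaves. In this case $\phi$ extends to the first tree with no bad edge, and with any prescribed color at $u$. Indeed, first color from $u$ down to the terminal vertices. Below each terminal vertex, give the whole of level $R-1$ the color just mentioned, and fill in the levels between by \eqref{e.path}.

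Let $b(\phi,x_0)$ be the least number of bad edges in the first tree over all extensions of $\phi$. It is $0$ if $\phi$ frees $x_0$. Define freeing and $b'(\phi,y_0)$ for the second tree in the same way.

Using part of one star for each terminal vertex, form independent copies $x_1,\dots,x_h$ of $x_0$ and $y_1,\dots,y_h$ of $y_0$, where $h+1=\Omega(t/Z)$. Put $T_{ij}(\phi)=a(\phi)+b(\phi,x_i)+b'(\phi,y_j)$. Let $\mathcal B_{ij}$ be the event that some $\phi$ frees all the tuples other than $x_i,y_j$ and satisfies
\[
T_{ij}(\phi)<T_{ij}(\psi)\quad\text{for every $\psi$ that frees $x_i$ or $y_j$}.
\]
If $uv$ is persistent then $\mathcal B_{00}$ holds. For the map showing persistence frees all the copies and has $T_{00}\le m_k-1$, while a map $\psi$ that frees $x_0$ or $y_0$ extends to $G_k$ with only $T_{00}(\psi)$ bad edges.

The events $\mathcal B_{ij}$ are equally likely. They are also disjoint. Suppose that $\phi$ witnesses $\mathcal B_{ij}$ and $\psi$ witnesses a different one, and let $T=a+\sum_l b(\cdot,x_l)+\sum_l b'(\cdot,y_l)$. Then $\psi$ frees $x_i$ or $y_j$, so $T(\phi)=T_{ij}(\phi)<T_{ij}(\psi)\le T(\psi)$. By symmetry $T(\psi)<T(\phi)$, a contradiction. Hence $\Pr(\mathcal B_{00})\le(h+1)^{-2}=O(Z^2/t^2)$, and this case contributes $O(t^{-2})$ to \eqref{e.persist}.

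\emph{One surplus edge.} The vertices of the first stage induce a unicyclic subgraph of $G_k$. If its cycle is short then $\mathcal O$ fails. Otherwise this subgraph has an $r$-coloring. So a map that frees the tuple $x_0$ of all leaves extends to $G_k$ with no bad edge outside $G_k[W]$.

Form copies $x_1,\dots,x_h$ as before. Let $\mathcal B_i$ be the event that some $\phi$ frees every $x_l$ with $l\ne i$, and has $a(\phi)<a(\psi)$ for every $\psi$ that frees $x_i$. These events are again disjoint and equally likely, and persistence implies $\mathcal B_0$. So its conditional probability is $O(Z/t)$. By \eqref{e.surplus}, this case contributes $O(1/(nt))=O(t^{-2})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.exact}]
Fix $0<y<1$. For each $i\geq0$ with $2^i\le yn$, let $t_i=\lceil(n/2^i)^{2/3}\rceil$, and consider those $k\in[n,n+\beta n/2]$ with $2^i\le m_k<2^{i+1}$. At most $2^it_i$ of them have $m_{k+t_i}>m_k$. By Lemma \ref{l.stall}, the expected number of the others, counted on $\mathcal O$, is $O(n^2/(2^it_i^2))$. Both quantities are $O(n(2^i/n)^{1/3})$, and their sum over $i$ is $O(y^{1/3}n)$.

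If $1\le m_n\le m_{n'}\le yn$, then every $k\in[n,n+\beta n/2]$ has been counted. Hence $\Pr(m_n\ge1,\ \mathcal O)=O(y^{1/3}/\beta)+o(1)$, and as $y$ is arbitrary this probability tends to $0$. Finally, the expected number of short odd cycles of $G_{n'}$ not contained in $G_n$ is $O(\beta)$, and $\beta$ can be taken arbitrarily small.
\end{proof}

\section{Comparing graphs of different sizes}\label{s.size}
The following proposition is what makes our constants independent of $n$.

\begin{proposition}\label{p.conv}
For rational $r\ge2$ and $c>0$, the limit $e_r(c)=\lim_{n\to\infty}\E\df_r(G_{n,c/n})/n$ exists.
\end{proposition}

For integer $r$ this is due to Bayati, Gamarnik and Tetali \cite{BGT}. Their interpolation uses a convexity property that longer odd cycles lack. Instead, we take an optimally colored large random graph and move its edges into small blocks, a few at a time. The difficulty is to keep the blocks alike. Ho \cite{Ho} overcame this difficulty for Gaussian spin glasses by combining the symmetry between blocks with concentration of measure, and we take that idea from him. Our substitute for Gaussian concentration, called homogeneity below, is modeled on extremality in Ornstein's theory of Bernoulli shifts.

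\subsection{Records}
Let $\alpha=c/2$. Let $nd_n$ be the expectation of $\df_r$ for $\lfloor\alpha n\rfloor$ independent uniform pairs from $[n]^2$, loops being always bad. The obvious couplings show that $nd_n=\E\df_r(G_{n,c/n})+o(n)$, and that $nd_n$ changes by $O(1)$ when $n$ increases by $1$. So we can choose sequences $M,K\to\infty$ such that, with $N=KM$,
\[
d_M\to\limsup d_n,\qquad d_N\to\liminf d_n .
\]
All objects in this section depend on the index of these sequences. Limits and $o(\cdot)$ refer to a fixed nonprincipal ultrafilter on the indices, so that every bounded sequence converges.

Let $V=[K]\times[M]$, divided into $K$ \emph{blocks} of size $M$. A \emph{global edge} is an element of $V^2$, and a \emph{local edge} is an ordered pair of vertices in the same block. Integrals and $L^p$ norms on $V$ and $V^2$ use the uniform probability measure.

A \emph{record} is a random vector $X=(X_i)$ with $O(N)$ coordinates, where $X_i$ lies in a specified finite set $S_i$. The coordinates will be labels of vertices from a fixed finite alphabet, local edges, global edges, or pairs (vertex, label). Permutations of $[K]$ act on records by permuting the blocks, and ``invariant'' and ``equivariant'' refer to this action. We write $H$ for entropy, $I$ for mutual information, and
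\[
D(X\mid Y)=\sum_i\log|S_i|-H(X\mid Y)
\]
for the divergence from the uniform law. It is nonnegative, obeys the chain rule, and can only grow under further conditioning. For a random set $\Delta$ of coordinates, $D(X_\Delta\mid Y,\Delta)$ is defined in the same way, with first term $\E\sum_{i\in\Delta}\log|S_i|$. Call $\Delta$ \emph{small} if $\E|\Delta|=o(N)$. In that case $H(\Delta)=o(N)$.

Two coupled records are \emph{near} if they differ on a small set. A \emph{near copy} of $X$ is a record near $X$ with the same law. Let $X$ have an invariant law.
\begin{itemize}
\item $X$ is \emph{robust} if $D(X_\Delta\mid X_\Dc,\Delta)=o(N)$ for every small $\Delta$, however it is coupled with $X$.
\item $X$ is \emph{homogeneous} if, whenever $a\in\{\pm1\}^K$ is random and $(a,X)$ has an invariant law, there is an $X'$ near $X$ with $I(a;X')=o(K)$.
\end{itemize}
Both properties pass to subrecords. In the second, $X'$ may be taken to be a near copy: replace it by a fresh sample from the conditional law of $X$ given $X'$.

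We use the following transportation inequality. Let $P$ be a product measure on $O(N)$ coordinates, or the uniform measure on permutations of $V$. Then any $Q$ can be coupled with $P$ at expected Hamming distance $O(\sqrt{N\KL(Q\|P)})$. The first case is due to Marton \cite{Mar}. The second is the dual form \cite{BG} of Maurey's inequality \cite{Mau}.

\begin{lemma}\label{l.stable}
Let $X$ be robust, and let $p_i(X)$ be the conditional law of $X_i$ given $X_{<i}$. For every near copy $X'$ we have $\E\sum_i\|p_i(X)-p_i(X')\|_{TV}=o(N)$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the set where $X$ and $X'$ differ. Let $q_i$ be the law of $X_i$ given $\Delta$ and $X_{<i}$. Let $\bar q_i$ be its law given $\Delta$ and $(X_j)_{j<i,\,j\notin\Delta}$. The chain rule gives
\[
\E\sum_i\KL(q_i\|p_i)\le H(\Delta),\qquad
\E\sum_{i\notin\Delta}\KL(q_i\|\bar q_i)\le D(X_\Delta\mid X_\Dc,\Delta).
\]
By Pinsker's inequality, $\E\sum_{i\notin\Delta}\|p_i(X)-\bar q_i\|_{TV}=o(N)$. The same holds for $X'$, and for $i\notin\Delta$ the law $\bar q_i$ is the same in both cases.
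\end{proof}

For $z:V\to[0,1]$, let $y_j$ be the mean of $z$ on block $j$ minus its mean on $V$. The \emph{imbalance} of $z$ is $\imb(z)=K^{-1}\sum_j|y_j|$.

\begin{lemma}\label{l.balance}
Let $X$ be homogeneous, and let $z(X):V\to[0,1]$ depend equivariantly on $X$. There is a near copy $X'$ with $\E\imb(z(X))\le2\E\|z(X)-z(X')\|_1+o(1)$.
\end{lemma}
\begin{proof}
Let $a_j$ be the sign of $y_j(X)$, and take a near copy with $I(a;X')=o(K)$. The vector $a$ is exchangeable. So for fixed $z$, Hoeffding's inequality for sampling without replacement gives $\log\E\exp(\theta\sum_ja_jy_j)\le\theta^2K/2$. The variational formula for relative entropy then gives $\E\sum_ja_jy_j(X')\le\sqrt{2K\,I(a;X')}=o(K)$. Compare this with $\sum_ja_jy_j(X)=K\imb(z(X))$.
\end{proof}

Let $w$ be a random labeling of $V$ from a fixed finite alphabet, such that $(X,w)$ has an invariant law. Say that $w$ is \emph{tied} to $X$ if for every near copy $X'$, however it is coupled with $(X,w)$, there is a $\hat w$ near $w$ with $H(\hat w\mid X')=o(K)$.

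\begin{lemma}\label{l.extend}
Let $X$ be homogeneous and robust, and let $w$ be tied to $X$. Let $Y$ consist of $O(N)$ further coordinates which are independent given $(X,w)$. Suppose that the law of each depends only on $w$, equivariantly, has density $O(1)$ with respect to the uniform law, and changes by $O(1/N)$ in total variation when one label changes. Then $(X,w,Y)$ is homogeneous and robust.
\end{lemma}
\begin{proof}
The record $U=(X,w)$ is homogeneous because $I(a;X',\hat w)\le I(a;X')+H(\hat w\mid X')$. Now let $(a,U,Y)$ have an invariant law. Choose a near copy $U'=(X',w')$ with $I(a;U')=o(K)$, conditionally independent of $Y$ given $(a,U)$. Then $I(Y;a,U'\mid U)\le K\log2=o(N)$. By the transportation inequality and the last hypothesis, $Y$ is near some $Y'$ whose law given $(a,U,U')$ is the product law prescribed by $w'$. As $I(a;U',Y')=I(a;U')$, homogeneity follows.

Let $\Delta$ be small, and let $X'$ be a fresh sample of $X$ given $(X_\Dc,\Delta)$. This is a near copy, so
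\[
H(w\mid X_\Dc,\Delta)=H(w\mid X',X_\Dc,\Delta)\le H(w\mid\hat w)+H(\hat w\mid X')=o(N).
\]
Also $I(X;Y\mid w,\Delta)\le H(\Delta)$. Therefore
\begin{align*}
D(X_\Delta\mid X_\Dc,w,Y_\Dc,\Delta)&\le D(X_\Delta\mid X_\Dc,\Delta)+H(w\mid X_\Dc,\Delta)+H(\Delta)=o(N),\\
D(Y_\Delta\mid X,w,Y_\Dc,\Delta)&\le O(\E|\Delta|)+I(Y;\Delta\mid X,w)=o(N).
\end{align*}
The labels in $\Delta$ contribute $O(\E|\Delta|)$, and the chain rule gives robustness.
\end{proof}

\subsection{States}
A \emph{state} is a homogeneous record $X=(\sigma,G)$ of the following form. The map $\sigma$ labels $V$ with vertices of $H_r$. The list $G$ has $m=\lfloor\alpha N\rfloor$ edges: some local edges, followed by a deterministic number $m_{\gl}$ of global edges. The law of $X$ must also be unchanged by permuting the global edges. Let $\bad(G)$ be the number of edges that $\sigma$ does not map to edges of $H_r$. Fix $0<\gamma<1$, and define the \emph{cost} of $X$ to be
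\[
\lim\frac1N\Big(\E\bad(G)+\gamma^{-1}D(G)+\gamma D(X)+\gamma m_{\gl}\Big).
\]

\begin{lemma}\label{l.min}
There is a state of minimum cost. It is robust, and its cost is at most $\lim d_N+O(\gamma)$.
\end{lemma}
\begin{proof}
Let $G$ consist of $m$ independent uniform global edges, and choose $\sigma$ uniformly among the maps with fewest bad edges. Then $D(G)=0$ and $D(X)=O(N)$. To check homogeneity, write $X=\pi(\xi)$, where $\xi$ is a fixed representative of the isomorphism class of $X$, and $\pi$ is a uniform permutation of $V$ independent of $\xi$. Given $a$, we have $I(a;\pi\mid\xi)\le K\log2=o(N)$. So $\pi$ is near a uniform permutation $\pi'$ independent of $(a,\xi)$. The expected sum of the squared degrees is $O(N)$, so $X'=\pi'(\xi)$ is near $X$. Since $a$ is exchangeable given $\xi$, we have $I(a;X')\le I(a;\xi)\le\log(K+1)$. Thus $X$ is a state of the stated cost.

Homogeneity says that a single number, $\sup_a\inf_{X'}\big(\E|\{i:X_i\ne X_i'\}|/N+I(a;X')/K\big)$, tends to $0$. So if $X^{(j)}$ are states whose costs tend to the infimum, then letting $j$ grow sufficiently slowly along our sequence gives a state $X$ that attains it.

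Suppose that a small set $\Delta$ shows that $X$ is not robust. Resample the edges in $\Delta$ uniformly. This lowers $D(X)$ by $\Omega(N)$. It raises $D(G)$ by at most $H(\Delta)$, and $\E\bad(G)$ by at most $\E|\Delta|$. Now apply the same uniformly random permutations of the blocks and of the global edges to the old record and the new one. By convexity the divergences do not increase. The two records are now near and jointly invariant, so the new one is homogeneous. It is a state of lower cost, a contradiction.
\end{proof}

\begin{lemma}\label{l.move}
A state of minimum cost has $m_{\gl}=o(N)$.
\end{lemma}
\begin{proof}
Suppose that $x_0=\lim m_{\gl}/N>0$. Let $\kappa_i=\kappa_i(X)$ be the conditional density on $V^2$ of global edge number $i+1$, given $\sigma$ and all earlier edges. Put $f_i=\E\int\kappa_i\log\kappa_i$. By exchangeability $(\kappa_i)$ is a martingale, so $f_i$ is nondecreasing and, by Pinsker's inequality,
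\begin{equation}\label{e.mart}
\E\|\kappa_j-\kappa_i\|_1\le\sqrt{2(f_j-f_i)}\qquad(i\le j).
\end{equation}
Let $f(x)=\lim f_{\lfloor xN\rfloor}$ for $0<x<x_0$. Then $f(x)\le1/\gamma$. Otherwise we could lower the cost by replacing all global edges after the first $\lfloor xN\rfloor$ with independent uniform local edges; the result is a state by Lemma \ref{l.extend}.

Let $\eta>0$ be small in terms of $\gamma$. Below, constants in $O(\eta)$ are absolute. Take $B_0$ large in terms of $\gamma$ and $\eta$. Then take a continuity point $x<x_0$ of $f$ with
\begin{equation}\label{e.flat}
\sqrt{2(f(x_0-)-f(x))}\le\eta/\log B_0 .
\end{equation}
Write $\kappa=\kappa_{\lfloor xN\rfloor}$ and $T(B)=\lim\E\int(\kappa-B)_+$. Since $\int_0^\infty T(e^y)\,dy\le1+1/\gamma$ and $B_0$ is large, there is a $B\in[\eta^{-2},B_0]$ with $T(B)\log B\le\eta$.

Let $E$ be the list of the last $n_0=m_{\gl}-\lfloor xN\rfloor=\Omega(N)$ edges, and let $X^-=(\sigma,G^-)$ be the rest of $X$. We will replace $E$ by local edges.

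\medskip\noindent\emph{Step 1: labels.} For any near copy $X'$ we have
\begin{equation}\label{e.kappa}
\E\|\kappa(X)-\kappa(X')\|_1=o(1).
\end{equation}
Indeed, by Lemma \ref{l.stable} this holds for $\kappa_i$ on average over $xN\le i\le(x+\delta)N$. Now apply \eqref{e.mart} to both $X$ and $X'$, and let $\delta\to0$.

We use a spectral form of the weak regularity lemma \cite{FK}. View $A=\min\{\kappa,B\}$ as an operator on $L^2(V)$, and fix $\theta>0$. At most $B^2/\theta^2$ singular values of $A$ exceed $\theta$. The corresponding left and right unit singular vectors are bounded pointwise by $B/\theta$. Choose the bases of singular vectors uniformly at random, so as to retain all symmetries. Label each vertex $v$ by $\sigma_v$ and by the values of these vectors at $v$, rounded to a grid of small fixed mesh with a uniformly random offset. All these random choices are independent of $E$ given $X^-$.

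This labeling is tied to $X$. By \eqref{e.kappa}, each of the singular vectors is within expected $L^2$ distance $o(1)$ of the image of the ball of radius $1/\theta$ under $A(X')$ or its transpose. This image has a $\delta$-net whose size is bounded in terms of $B,\theta,\delta$. Round the nearest net points, using the offset to within $\delta$. This gives a labeling with boundedly many possible values given $X'$. As the offset is uniform, its expected proportion of errors is $O(\sqrt\delta)+o(1)$. Since $K\to\infty$, we may let $\delta\to0$ slowly.

For a labeling $w$, let $A_w$ be obtained by averaging $A$ over products of two label classes. If the mesh is fine enough, then $A$ is within $2\theta$ in operator norm of a function constant on such products. So $\|A-A_{w'}\|_{\rm op}\le4\theta$ for every refinement $w'$ of our labeling. Let $w^j$ combine the labelings for $\theta=1,\frac12,\dots,\frac1j$. The numbers $\lim\E\|A_{w^j}\|_2^2$ are nondecreasing and bounded. Hence we can fix $w=w^{j_0}$ so that
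\begin{equation}\label{e.reg}
\|A-A_{w^j}\|_{\rm op}\le4/j,\qquad\lim\E\|A_{w^j}-A_w\|_1\le1/B\qquad\text{for all }j\ge j_0.
\end{equation}
By Lemmas \ref{l.extend} and \ref{l.balance}, the indicator of each label class of $w$ has expected imbalance $o(1)$. It follows that any bounded function of $(w_u,w_v)$ has the same average over local and over global pairs, up to an expected error $o(1)$.

\medskip\noindent\emph{Step 2: new edges.} Normalize $A_w+1/B$ to have integral $1$, and round its values up to multiples of $1/B$. Call the result $k$. Its table of values has boundedly many possibilities, and we append this table to every label. Then $w$ is still tied to $X$, and $k(u,v)=k(w_u,w_v)$ for a fixed function $k$ of two labels, with values in $[1/B,2B^2]$.

Let $k_{\gl}$ and $k_{\lo}$ be the normalizations of $k$ to probability densities on global and on local edges. Their logarithms are at most $4\log B$ in absolute value. Given $(X,w)$, let $E_{\gl}$ and $E_{\lo}$ be lists of $n_0$ independent edges with these densities. By Lemma \ref{l.extend}, $(X^-,E_{\lo})$ is a state.

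Let $\mathcal H$ be the class of logarithms of mixtures of the densities $k_{\gl}$ arising from arbitrary labelings. We claim that
\begin{equation}\label{e.test}
\lim\E\sup_{h\in\mathcal H}\Big|\int(\kappa-k_{\gl})h\Big|=O(\eta).
\end{equation}
By construction $\|\kappa-A\|_1+\|A_w-k_{\gl}\|_1\le2\int(\kappa-B)_++4/B$. So by \eqref{e.reg} and the choice of $B$, we may replace $\kappa-k_{\gl}$ by $A-A_{w^j}$ with error $O(\eta)$. Approximate the logarithm to within $\eta/B$ by a polynomial. This turns $h$ into a linear combination of indicators of sets $S\times S'$, whose total absolute weight is bounded independently of $h$, $j$ and $N$. Each indicator contributes at most $4/j$, and letting $j\to\infty$ proves \eqref{e.test}.

The same bound holds when $h$ is the indicator of the bad pairs, since $w$ determines $\sigma$. Taking $h=\log k_{\gl}$ and using $\int\kappa\log k_{\gl}\le\int\kappa\log\kappa$, we also get $\E\int k_{\gl}\log k_{\gl}\le f(x)+O(\eta)$. By the end of Step 1, both estimates carry over to $k_{\lo}$. Since $D(E\mid X^-)\ge n_0f_{\lfloor xN\rfloor}$, we conclude that
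\begin{equation}\label{e.two}
\E\bad(E_{\lo})\le\E\bad(E)+O(\eta)n_0,\qquad D(E_{\lo}\mid X^-)\le D(E\mid X^-)+O(\eta)n_0 .
\end{equation}

\medskip\noindent\emph{Step 3: $D(E_{\gl}\mid G^-)\le D(E\mid G^-)+O(\eta)n_0$.} Let $\Phi(G^-,\cdot)$ be the logarithm of the conditional density of $E_{\gl}$ given $G^-$. Then
\[
D(E_{\gl}\mid G^-)=\E\Phi(G^-,E_{\gl}),\qquad D(E\mid G^-)\ge\E\Phi(G^-,E).
\]
As a function of any one of the $n_0$ edges, $\Phi$ is a constant plus a member of $\mathcal H$. Given $(X^-,w)$, couple $E$ edge by edge with $n_0$ independent edges of density $\kappa$. By \eqref{e.mart} and \eqref{e.flat}, the expected number of disagreements is at most $(\eta/\log B+o(1))n_0$, and each changes $\Phi$ by at most $8\log B$. Now change the densities of these independent edges from $\kappa$ to $k_{\gl}$, one at a time. By \eqref{e.test}, each change alters $\E\Phi$ by $O(\eta)$.

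\medskip\noindent\emph{Step 4: $D(E_{\lo}\mid G^-)\le D(E_{\gl}\mid G^-)+O(\eta)n_0$.} We reveal a few random labels in order to remove correlations, as in \cite{Mon,RT}. Fix $\zeta>0$. Let $Y_1,Y_2,\dots$ be $\lfloor2\zeta N\rfloor$ pairs $(v,w_v)$, with the vertices $v$ independent and uniform. For $0\le i<n_0$, let $O_i$ consist of $G^-$, the first $i$ edges of $E_{\lo}$, and the last $n_0-1-i$ edges of $E_{\gl}$. By Lemma \ref{l.extend}, $(O_i,Y)$ is homogeneous and robust. The estimates that follow hold for every sequence of choices of $i$ and $j$, and hence uniformly.

Let $\mu^j_v$ be the law of $w_v$ given $(O_i,Y_{\le j})$. The average of $H(w_u\mid O_i,Y_{\le j})$ over $u$ is bounded. When $j$ increases by $1$, it falls by the average of $I(w_u;w_v\mid O_i,Y_{\le j})$ over all pairs $u,v$. So, averaged over $j\le\zeta N$, this mutual information is $O(1/(\zeta N))$ for global pairs. It is then $O(K/(\zeta N))=o(1)$ for local pairs. In both cases Pinsker's inequality lets us replace the conditional law of $(w_u,w_v)$ by $\mu_u^j\otimes\mu_v^j$, with average error $o(1)$.

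Next, $\mu_v^j$ is a martingale in $j$. So $Q_j=N^{-1}\sum_v\E|\mu_v^j|^2$, with the Euclidean norm, is nondecreasing and at most $1$. Let $F$ be a Lipschitz function from the simplex to $[0,1]$. Apply Lemma \ref{l.balance} to $z(v)=F(\mu_v^j)$, obtaining a near copy of $(O_i,Y)$. The conditional law of $Y_{j'+1}$ gives mass $\mu_v^{j'}(b)/N$ to $(v,b)$. Hence by Lemma \ref{l.stable}, the values of $\mu^{j'}_v$ for the two copies differ by $o(1)$, on average over $v$ and $j\le j'\le j+\delta N$, for any fixed $0<\delta<\zeta$. Comparing $j$ with $j'$ in each copy gives
\[
\E\imb\big(F(\mu^j)\big)=O\Big(\sqrt{Q_{j+\lfloor\delta N\rfloor}-Q_j}\Big)+o(1).
\]
The average of this over $j\le\zeta N$ is $O(\sqrt{\delta/\zeta})+o(1)$. As $\delta$ is arbitrary, the average imbalance is $o(1)$.

Let $\Psi(t)=t\log t$, and extend $k$ bilinearly to pairs of distributions. The function $\Psi(k(\mu,\mu'))$ can be approximated uniformly by linear combinations of products $F(\mu)F'(\mu')$. So the last two paragraphs show that
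\[
\E\Psi\big(\E[k(w_u,w_v)\mid O_i,Y_{\le j}]\big)
\]
has the same average over local and over global pairs, up to $o(1)$, when we also average over $j\leq \zeta N$. Normalizing $k$ changes it by at most $1/B+o(1)$ in the relevant expected $L^1$ norm, and $|\Psi'|=O(\log B)$ on the range in question. So these two averages are within $O(\eta)$ of the conditional divergences, given $(O_i,Y_{\le j})$, of edge $i+1$ of $E_{\lo}$ and of $E_{\gl}$ respectively.

Summing over $i$ and using the chain rule, we find a $j\le\zeta N$ with
\[
D(G^-,E_{\lo}\mid Y_{\le j})\le D(G^-,E_{\gl}\mid Y_{\le j})+O(\eta)n_0 .
\]
Removing the conditioning changes each side by at most $\zeta N$ times the logarithm of the size of the alphabet. Taking $\zeta$ small completes Step 4.

\medskip
By \eqref{e.two} and Steps 3 and 4, replacing $E$ by $E_{\lo}$ adds at most $(O(\eta)/\gamma-\gamma)(x_0-x)$ to the cost. This is negative for small $\eta$, a contradiction.
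\end{proof}

\begin{proof}[Proof of Proposition \ref{p.conv}]
Take a state $(\sigma,G)$ of minimum cost. Let $G^*$ have the same numbers of local and global edges as $G$, all independent and uniform. By Lemma \ref{l.move}, $\E\df_r(G^*)=Nd_M+o(N)$. Changing one edge changes $\df_r$ by at most $1$. So the bounded differences inequality and the variational formula for relative entropy give
\[
\E\bad(G)+\gamma^{-1}D(G)\ge-\gamma^{-1}\log\E e^{-\gamma\df_r(G^*)}\ge\E\df_r(G^*)-\gamma m/8 .
\]
Lemma \ref{l.min} now gives $\lim d_M\le\lim d_N+O(\gamma)$. Letting $\gamma\to0$, we get $\limsup d_n\le\liminf d_n$.
\end{proof}

\section{Locating the thresholds}\label{s.locate}
For $c\ge1$ define
\[
\rho(c)=\inf\{r\in\mathbb Q:\ r\ge2,\ e_r(c)=0\}.
\]
This is nondecreasing, and it is finite because $\chi(G_{n,c/n})$ is w.h.p.\ bounded. Also $\rho(1)=2$, because w.h.p.\ $G_{n,1/n}$ becomes a forest when $o(n)$ edges are deleted.

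\begin{proof}[Proof of Theorem \ref{t.limit}, apart from its last sentence]
Let $G=G_{n,c/n}$, and let $r\geq2$ be rational. We always have $\chic(G)\ge2+2/(g-1)$. If $r<\rho(c)$, then $e_r(c)>0$, so w.h.p.\ $\chic(G)>r$. If $r>\rho(c)$, then w.h.p.\ $\df_r(G)=o(n)$. So for each fixed $L$, Theorem \ref{t.repair} gives w.h.p.
\begin{equation}\label{e.upper}
s(G)\le\max\Big\{\frac12-\frac1r+\frac1{2L},\ \frac1{2g}\Big\}.
\end{equation}
This proves the convergence in probability. The function $\rho$ is unbounded because $\chic>\chi-1$ and the typical chromatic number tends to infinity with $c$.

For continuity, suppose that $1\le c<c'\le C$ and $c'-c<10^{-4}L^{-3}C^{-6L}$. For rational $r>\rho(c)$ we have $e_r(c')\le(c'-c)/2$. So by Theorem \ref{t.repair}, \eqref{e.upper} holds w.h.p.\ for $G_{n,c'/n}$ as well. By \eqref{e.girth}, this graph has $g\ge L$ with probability bounded away from $0$. Comparing with the lower bound on its circular chromatic number, we get $1/\rho(c')\ge1/\rho(c)-1/(2L)$.
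\end{proof}

It follows that $c(r)$ is well defined and greater than $1$ for $r>2$, and that $\rho(c(r))=r$. In particular $c(r)$ is strictly increasing.

\begin{proof}[Proof of Theorem \ref{t.sharp}]
The case $c>c(r)$ follows from Theorem \ref{t.limit}. For the other case, by Proposition \ref{p.exact} it is enough to show that $G=G_{n,c(r)/n}$ has $\E\df_r(G)=o(n)$.

Given $\delta>0$, choose positive integers $a,b$ with $0\le b-a/r<\delta$. Then choose a rational $r'>r$ with $b-a/r'<\delta$, and note that $e_{r'}(c(r))=0$. Let $\phi$ attain $\df_{r'}(G)$, and round it to $\lfloor a\phi+U\rfloor/a$, where $U$ is uniform in $[0,1)$. If the colors of two vertices were at distance at least $1/r'$, then they are now at distance at least $b/a\ge1/r$, except with probability at most $2\delta$. Hence $\E\df_r(G)\le\delta c(r)n+o(n)$.
\end{proof}

Parts (a) and (b) of Theorem \ref{t.main} follow, with $c_\ell=c(2+1/\ell)$. The proof also shows that $e_{2+1/\ell}(c_\ell)=0$.

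\section{Homomorphisms to long odd cycles}\label{s.long}
Near $c=1$ the problem has a scaling limit, which we now describe. For even $N$, take a random cubic multigraph on $N$ vertices from the configuration model. Independently give each edge $e$ a uniform bit $b_e$ and an exponential \emph{length} $X_e$ of mean $1$. For $t>0$, say that a map $\phi$ from the vertices to $\T$ \emph{satisfies} $e=uv$ if
\begin{equation}\label{e.model}
\|\phi(u)-\phi(v)-b_e/2\|\le X_e/(2t).
\end{equation}
Let $U_N(t)$ be the least number of unsatisfied edges. By Azuma's inequality it is w.h.p.\ within $o(N)$ of its mean. Put
\[
u(t)=\limsup_{N\to\infty}\E U_N(t)/N,\qquad t^*=\sup\{t:u(t)=0\},\qquad\lambda=t^*/2 .
\]
The function $u$ is nondecreasing, and we show in Section \ref{s.bound} that $2\le t^*\le14$.

Like \cite{GKK}, we use the following theorem of Ding, Lubetzky and Peres \cite{DLP}. Fix $c>1$, and let $\mu<1$ satisfy $\mu e^{-\mu}=ce^{-c}$. Let $\Lambda$ be normal with mean $c-\mu$ and variance $1/n$. Take $n$ independent Poisson variables of mean $\Lambda$, keep those which are at least $3$, and condition on their sum being even. Generate a random multigraph, the \emph{kernel}, with these degrees from the configuration model. Replace its edges by paths of independent lengths $L_e$, where $\Pr(L_e=k)=(1-\mu)\mu^{k-1}$ for $k\ge1$. Then every property that holds w.h.p.\ for this graph holds w.h.p.\ for the 2-core of the giant component of $G_{n,c/n}$.

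\begin{lemma}\label{l.scale}
As $\e\to0$, uniformly in $q=2\ell+1$,
\[
e_{2+1/\ell}(1+\e)=\tfrac43\e^3\big(u(\e q)+O(\e)\big).
\]
\end{lemma}
\begin{proof}
Let $r=2+1/\ell$. Pendant trees do not affect $\df_r$, and the small components w.h.p.\ contribute $o(n)$. So we may work with the subdivided kernel. By \eqref{e.path}, its $\df_r$ is the least number of kernel edges $e=uv$ that violate
\begin{equation}\label{e.kernel}
\|\phi(u)-\phi(v)-L_e/2\|\le L_e/(2q).
\end{equation}

We have $1-\mu=\e+O(\e^2)$. Let $N=2\lfloor\frac23\e^3n\rfloor$. W.h.p.\ the kernel has $(1+O(\e))N$ vertices of degree $3$, and its other degrees sum to $O(\e N)$. Adding or removing two points of a uniform pairing requires only $O(1)$ pairs to be changed. So the kernel can be coupled with the cubic multigraph on $N$ vertices so that w.h.p.\ they differ in $O(\e N)$ edges.

Let $L_e^+$ and $L_e^-$ be the nearest integers above and below $X_e/\e$ with the same parity as $b_e$. Each takes any value $k\ge2$ with probability $(1+O(\e))\e e^{-\e k}$. So its law is within $O(\e)$ of that of $L_e$ in total variation. Put $t=\e q$. If $L_e=L_e^+$ then \eqref{e.model} implies \eqref{e.kernel}, and if $L_e=L_e^-$ then \eqref{e.kernel} implies \eqref{e.model}. The two couplings show that w.h.p.\ $\df_r=\E U_N(t)+O(\e N)$. As $n$ grows, $N$ takes every large even value, and the lemma follows.
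\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}(c) and of the last sentence of Theorem \ref{t.limit}]
Fix $t>0$, let $q=2\ell+1$ be large, and put $\e=t/q$. If $t>t^*$, then Lemma \ref{l.scale} gives $e_{2+1/\ell}(1+\e)>0$. So $c_\ell<1+t/q$.

If $t<t^*$, fix $t'\in(t,t^*)$ and an integer $A$ with $t/t'+1/A<1$. Let $q'$ be the largest odd integer with $\e q'\le t'$, and let $L=Aq$. By Lemma \ref{l.scale}, w.h.p.\ $G=G_{n,(1+\e)/n}$ has a set $F$ of $O(\e^4)n$ edges with $s(G-F)\le1/(2q')$. On the other hand,
\[
\frac1{10^4L^3(1+\e)^{6L}}\ge\frac{\e^3}{10^4(At)^3e^{6At}} .
\]
So Theorem \ref{t.repair} applies to $F$ once $q$ is large. For large $q$ we also have $1/q'+1/L\le1/q$. Thus w.h.p.\ $G$ maps to $C_q$ or has odd-girth less than $q$. By \eqref{e.girth} and part (b), $c_\ell\ge1+t/q$.

Hence $(2\ell+1)(c_\ell-1)\to t^*=2\lambda$. Finally, if $c_{\ell+1}\le1+\e\le c_\ell$, then $1/(\ell+1)\le\rho(1+\e)-2\le1/\ell$. This gives $\rho(1+\e)-2\sim\e/\lambda$.
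\end{proof}

\section{Bounding the constant}\label{s.bound}
\begin{lemma}
$t^*\ge2$.
\end{lemma}
\begin{proof}
Fix $t<2$. Repeatedly delete vertices of degree at most $1$. Also delete the edges of any path, possibly closed, of total length at least $t$ whose interior vertices have degree $2$. By \eqref{e.model}, any map on what remains extends so as to satisfy all the deleted edges. So it suffices to show that a given edge survives with probability $o(1)$.

In the infinite cubic tree with independent exponential lengths, call every directed edge \emph{$0$-good}. Call it \emph{$(k+1)$-good} if it begins a path of length less than $t$ whose two continuations are both $k$-good. A $(k+1)$-good edge is $k$-good. Let $P_k$ be the probability of being $k$-good, and let $P=\lim P_k$. For fixed $k$, the part of our multigraph within distance $kt$ of a given edge converges in law to the corresponding part of the tree. A surviving edge with such a tree neighborhood is $k$-good. So we need only show that $P=0$.

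Fix $k$. For $x\le t$, let $p(x)$ be the probability that an edge begins a path of length less than $x$ whose two continuations are $k$-good. After the first edge, either both continuations are $k$-good, or the path continues along one of them and the other is not $k$-good. Hence
\[
p(x)=\int_0^xe^{-(x-y)}\big(P_k^2+2(1-P_k)p(y)\big)\,dy .
\]
It follows that $p'(x)=P_k^2+(1-2P_k)p(x)=P_k^2e^{(1-2P_k)x}$. This function is convex, so
\[
P_{k+1}=p(t)\le\tfrac t2\big(p'(0)+p'(t)\big)=\tfrac t2\big(2P_k^2+(1-2P_k)P_{k+1}\big).
\]
Letting $k\to\infty$ gives $P\le tP/2$, and so $P=0$.
\end{proof}

\begin{lemma}
$t^*\le14$.
\end{lemma}
\begin{proof}
We use a weighted version of the count over parities in \cite{GKK}. Put $x_e=X_e/14$, and give $e$ the weight $w_e=\max\{0,\log(1/x_e)\}$. Suppose that $\phi$ satisfies all but $\delta N$ edges for $t=14$. Choose a uniformly random half of the circle, and let $y_v\in\{0,1\}$ indicate whether $\phi(v)$ lies in it. Call $e=uv$ \emph{frustrated} if $y_u+y_v+b_e$ is odd. A satisfied edge is frustrated with probability at most $x_e$. W.h.p.\ $\sum_e w_e^2=O(N)$, and then for some $y$ the frustrated edges have total weight at most
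\[
W=\sum_ew_ex_e+O(\sqrt\delta)N .
\]

Now condition on the multigraph and the lengths. For fixed $y$, the edges are frustrated independently with probability $\frac12$. By Markov's inequality, the probability that such a $y$ exists is at most $2^Ne^W\prod_e\frac12(1+e^{-w_e})$. There are $3N/2$ edges. So by the law of large numbers, this bound is w.h.p.\ $o(1)$ for small $\delta$, provided that
\begin{equation}\label{e.last}
\E\big[w_ex_e+\log(1+e^{-w_e})\big]<\tfrac13\log2=0.2310\ldots
\end{equation}
The quantity in brackets is at most $x_e-x_e\log x_e+x_e^2\mathbf 1_{x_e>1}$. Writing $\gamma_0=0.5772\ldots$ for Euler's constant, the expectation of this is
\[
\frac{\log14+\gamma_0}{14}+\frac{226}{196}\,e^{-14}<0.23 .
\]
So \eqref{e.last} holds, and $u(14)>0$.
\end{proof}

Thus $1\le\lambda\le7$, which completes the proof of Theorem \ref{t.main}.

\end{document}
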